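\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\title{Constraining symmetron fields with vacuum fluctuation forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The symmetron is a screened scalar field motivated by dark energy. Laboratory searches, including proposals with levitated nanospheres, look for its classical force, which falls with the self-coupling $\lambda$ and disappears at small tachyonic mass $\mu$. In this paper, we derive lower bounds on the symmetron force between layered bodies that include screening and do not depend on $\lambda$. We work at leading order in perturbation theory and in the proximity force approximation. Two published Casimir-type measurements then require a matter coupling scale $M>75$~GeV for all $\mu\le0.5$~eV and all $\lambda\le1$. The limit rises to $M>240\,\lambda^{-1/4}$~GeV for $0.125~{\rm eV}\le\mu\le0.5$~eV. These constraints from existing data contain the whole perturbative region forecast for a levitated nanosphere. They extend it by a factor of 80 in $M$ and by up to $5\times10^5$ in $\lambda$, and they have no lower end in $\mu$.}

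\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{sec:1}

The origin of the accelerating expansion of the universe~\cite{Riess,Perlmutter} is still unknown. Many explanations introduce a light scalar field, which generally mediates a fifth force. To agree with local tests of gravity, this force has to be screened, for example by the chameleon, symmetron or Vainshtein mechanism~\cite{Joyce}.

The symmetron~\cite{HK} has a nonzero expectation value in vacuum and returns to zero in dense matter. It is described by a tachyonic mass $\mu$, a self-coupling $\lambda$ and a matter coupling scale $M$. Limits come from torsion pendulums~\cite{Upadhye}, atom interferometry~\cite{Sabulsky,Panda}, neutrons~\cite{Cronenberg,Dvorak,BBM} and a magnetically levitated force sensor~\cite{Yin}; see ref.~\cite{FKP} for a compilation. Forecasts exist for Casimir experiments~\cite{Elder,FKP}. Li and Zhu~\cite{LZ} proposed to measure the force gradient on an optically levitated nanosphere, for $10^{-4}~{\rm eV}\le\mu\le0.1$~eV and $M\lesssim0.9$~GeV, and later considered two spheres~\cite{LZ2}. All these analyses use the classical field, whose force is proportional to $1/\lambda$.

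Quantum fluctuations of the field also produce a force. It has been studied for unscreened bodies~\cite{BFP,FKP2} and as a correction to the classical profile~\cite{MU}. The closest work to ours is that of Brax and Fichet~\cite{BF,BF2}, who derived the quantum pressure between screened plates and pointed out that it gives limits independent of $\lambda$. They applied Casimir data to the chameleon. For the symmetron they used a piecewise constant mass and reported a limit from the E\"ot-Wash experiment, which rests on the attraction between the pendulum and its shielding foil. We show below that this attraction does not contribute to the measured torque.

In this paper, we bound the symmetron force from below in both phases of the field, without approximating the classical profile, and obtain constraints from existing data. In Sec.~\ref{sec:2}, we compare the symmetron with a free scalar, first in a narrow gap and then in the broken phase. In Sec.~\ref{sec:3}, we apply the bounds to two measurements and compare the excluded region with earlier results. In Sec.~\ref{sec:4}, we summarize and discuss what remains open.

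\section{Model and theory}\label{sec:2}
\subsection{The symmetron field}\label{sec:2.1}

In natural units, the Lagrangian density is
\begin{equation}
\mathcal L=-\frac12(\partial\phi)^2-\frac12\left(U-\mu^2\right)\phi^2-\frac{\lambda}{4}\phi^4-\frac{\mu^4}{4\lambda},
\qquad U(\mathbf x)=\frac{\rho(\mathbf x)}{M^2}.
\end{equation}
We treat the matter density $\rho$ as static and take the field in its ground state. Gold, with $\rho_{\rm Au}=19.28~{\rm g/cm^3}$, is the densest material in the setups below. Thus $0\le U\le m^2$, where
\begin{equation}
m=\frac{\sqrt{\rho_{\rm Au}}}{M}=9.12~{\rm eV}\times\frac{\rm GeV}{M}.
\end{equation}
We use $1~\mu{\rm m}=5.068~{\rm eV}^{-1}$, $1~{\rm eV}^2=812$~fN and $1~{\rm eV}^4=20.85$~Pa.

The parameters are renormalized at the momenta probed by the experiments, $k\sim0.1$--$1$~eV. Since $d\lambda/d\ln k=9\lambda^2/8\pi^2$, the value $\lambda=1$ already gives a Landau pole at a few keV, the inverse size of an atom. We therefore consider $0<\lambda\le1$, which we call the perturbative range.

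The importance of fluctuations can be seen in the levitated system of ref.~\cite{LZ}. A small, strongly screened sphere of radius $R$ at height $x$ above a dense plate has energy $E=2\pi R\langle\phi^2(x)\rangle$. For $\mu x\ll1$, the classical profile contributes $\mu^4x^2/2\lambda$ to $\langle\phi^2\rangle$, and the image of the propagator contributes $-1/16\pi^2x^2$ (see also ref.~\cite{BF2}). Hence
\begin{equation}
\frac{\partial^2E}{\partial x^2}\simeq\frac{2\pi R\mu^4}{\lambda}-\frac{3R}{4\pi x^4}.
\label{eq:sphere}
\end{equation}
Only the first term is kept in ref.~\cite{LZ}. For $R=100$~nm and $x=5~\mu$m, the second has magnitude $1.2\times10^{-12}$~N/m, about 1800 times the projected resolution of $6.8\times10^{-16}$~N/m. A force of this size should already be visible in completed experiments. To test this, we need bounds that allow for finite density, layered bodies and the tachyonic mass.

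\subsection{The force across a narrow gap}\label{sec:2.2}

Consider two planar bodies separated by a vacuum gap of width $L$. Each may have any layered structure, and we assume in this subsection that $U>\mu^2$ inside both. For body $i=1,2$, with $x$ the depth below its surface, define
\begin{equation}
y_i(q)=\min_{\psi(0)=1}\int_0^\infty dx\left[\psi'^2+(U+q)\psi^2\right],\qquad q\ge-\mu^2.
\label{eq:y}
\end{equation}
This is $-\psi'(0)/\psi(0)$ for the decaying solution of $\psi''=(U+q)\psi$. It is positive, increases with $U$, and is at least $\sqrt q$ for $q>0$. Therefore
\begin{equation}
y_i^2-q\ge0\qquad\text{for all }q\ge-\mu^2.
\label{eq:pos}
\end{equation}

By Eq.~(\ref{eq:y}), the bodies act on the gap as Robin boundary conditions. The operator $-\partial_x^2+U-\mu^2$ is then positive if
\begin{equation}
\mu L<\arctan\frac{y_1(-\mu^2)}{\mu}+\arctan\frac{y_2(-\mu^2)}{\mu}.
\label{eq:sub}
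\end{equation}
This is the finite-density form of the known condition $\mu L<\pi$~\cite{Upadhye,Elder}. When it holds, the classical field is zero everywhere.

The one-loop energy per unit area is $\frac12\int d^3p\,(2\pi)^{-3}\ln\det(-\partial_x^2+U+q)$. Here $p$ collects the Euclidean frequency and the two momenta along the plates, and $q=p^2-\mu^2$. The determinant depends on $L$ through the Wronskian of the two decaying solutions,
\begin{equation}
W=(y_1+y_2)\cosh kL+\left(k+\frac{y_1y_2}{k}\right)\sinh kL,\qquad k^2=q.
\end{equation}
It is real also for $q<0$, and positive under Eq.~(\ref{eq:sub}). Counting attraction as positive, the pressure is
\begin{equation}
P(L)=P_0+\frac1{8\pi^2}\int_{-\mu^2}^\infty dq\,\sqrt{q+\mu^2}\,\left[\partial_L\ln W-\theta(q)\sqrt q\,\right].
\label{eq:P}
\end{equation}
The constant $P_0$ contains the classical pressure $\mu^4/4\lambda$ and the bulk vacuum terms. It depends neither on $L$ nor on the bodies.

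We remove $P_0$ by taking differences. Direct differentiation gives
\begin{equation}
-\partial_L^2\ln W=\frac{(y_1^2-q)(y_2^2-q)}{W^2},\qquad
\partial_{y_1}\partial_L\ln W=\frac{y_2^2-q}{W^2},
\end{equation}
and both expressions are non-negative by Eq.~(\ref{eq:pos}). For two separations $L_1<L_2$, we obtain
\begin{equation}
P(L_1)-P(L_2)=\frac1{8\pi^2}\int_{-\mu^2}^\infty dq\,\sqrt{q+\mu^2}\int_{L_1}^{L_2}dL\,\frac{(y_1^2-q)(y_2^2-q)}{W^2}.
\end{equation}
For two versions $a$ and $b$ of body 1, with $U_a\ge U_b$ at every depth, we obtain
\begin{equation}
P_a(L)-P_b(L)=\frac1{8\pi^2}\int_{-\mu^2}^\infty dq\,\sqrt{q+\mu^2}\int_{y_b}^{y_a}dy_1\,\frac{y_2^2-q}{W^2}.
\end{equation}
Neither difference contains $\lambda$. The mass $\mu$ enters only through the weight and the lower limit, and the inner integrals are non-negative. Each difference is therefore at least as large as its value at $\mu=0$.

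At $\mu=0$, Eq.~(\ref{eq:P}) reduces to the scalar Lifshitz formula~\cite{BF},
\begin{equation}
P=\frac1{2\pi^2}\int_0^\infty dk\,k^3\frac{X}{1-X},\qquad X=r_1r_2e^{-2kL},\qquad r_i=\frac{y_i-k}{y_i+k}.
\end{equation}
The function $X/(1-X)$ has slope at least one. Whenever Eq.~(\ref{eq:sub}) holds, we thus have
\begin{align}
P(L_1)-P(L_2)&\ge\frac1{2\pi^2}\int_0^\infty dk\,k^3\,r_1r_2\left(e^{-2kL_1}-e^{-2kL_2}\right),\label{eq:B1}\\
P_a(L)-P_b(L)&\ge\frac1{2\pi^2}\int_0^\infty dk\,k^3\,(r_a-r_b)\,r_2\,e^{-2kL}.\label{eq:B2}
\end{align}

\subsection{The force in the broken phase}\label{sec:2.3}

For larger $\mu M$, the field can condense in the gap or inside the bodies. Its profile is then complicated, but we do not need to find it. Write $U=C+sA+s'B$, where $A,B\ge0$ are two pieces of matter of any shape and $C$ is the rest. The binding energy of $A$ and $B$ follows from the ground state energy $E(s,s')$:
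\begin{align}
\mathcal E&=-E(1,1)+E(1,0)+E(0,1)-E(0,0)\nonumber\\
&=\int_0^1ds\int_0^1ds'\int d^3x\,d^3x'\,A(\mathbf x)B(\mathbf x')K(\mathbf x,\mathbf x').
\label{eq:bind}
\end{align}
Here $K=\frac14\int d\tau\,\langle\phi^2(\mathbf x,\tau)\phi^2(\mathbf x',0)\rangle_{\rm conn}$ is evaluated at $(s,s')$, and $\tau$ is Euclidean time.

Let $\phi_c\ge0$ minimize the classical energy, and let $G$ be the Euclidean propagator of $-\partial^2+U-\mu^2+3\lambda\phi_c^2$. The exchange of one and of two symmetrons gives $K=K_1+K_2$, with
\begin{equation}
K_1=\phi_c(\mathbf x)\phi_c(\mathbf x')\int d\tau\,G,\qquad K_2=\frac12\int d\tau\,G^2.
\label{eq:K}
\end{equation}
Each term is kept at its leading order. The omitted graphs correct $K_1$ or $K_2$ by a relative amount of order $\lambda$. Both terms are non-negative, so a lower bound on either one bounds $\mathcal E$.

The local potential increases with $\phi>0$ wherever $\lambda\phi^2>\mu^2$. If $\mu>m$, it decreases wherever $\lambda\phi^2<\mu^2-m^2$. Clipping a profile at these values lowers its potential energy and does not raise its gradient energy. The minimizer therefore satisfies
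\begin{equation}
\max(0,\mu^2-m^2)\le\lambda\phi_c^2\le\mu^2.
\label{eq:clip}
\end{equation}
It follows that the squared mass in $G$ is at most $U+2\mu^2$. By the Feynman--Kac formula, a Euclidean propagator is positive and decreases pointwise when the squared mass is raised. Hence $G\ge G_0$, where $G_0$ is the propagator of $-\partial^2+U+m_0^2$ and
\begin{equation}
m_0=\sqrt2\,\mu.
\end{equation}
Now $\frac12\int d\tau\,G_0^2$ is exactly the kernel in Eq.~(\ref{eq:bind}) for a free scalar of mass $m_0$ with the same coupling to matter. Thus, in any phase, the symmetron binds two bodies at least as strongly as this free field does.

For planar bodies, let $A=U_a-U_b$ and let $B$ be body 2. The free energy per unit area is $\frac1{4\pi^2}\int_{m_0}^\infty dk\,k\sqrt{k^2-m_0^2}\,\ln(1-X)$, and $-\ln(1-X)$ has slope at least one. The binding energy per unit area therefore obeys
\begin{equation}
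\mathcal E(L)\ge\frac1{4\pi^2}\int_{m_0}^\infty dk\,k\sqrt{k^2-m_0^2}\,(r_a-r_b)\,r_2\,e^{-2kL}.
\label{eq:B3}
\end{equation}

When $\mu>m$, the term $K_1$ gives a second bound. The squared mass in $G$ is at most $\kappa_0^2=2\mu^2+m^2$, so $\int d\tau\,G$ is at least the Yukawa kernel of mass $\kappa_0$. With Eq.~(\ref{eq:clip}), integration along the plates gives
\begin{equation}
\mathcal E(L)\ge\frac{\mu^2-m^2}{2\lambda\kappa_0}\int dx\,dx'\,A(x)B(x')\,e^{-\kappa_0|x-x'|}.
\label{eq:B4}
\end{equation}

\subsection{Reflection from layered bodies}\label{sec:2.4}

It remains to bound the reflection coefficients. Normalize the decaying solution so that $\psi=e^{-kx}-r_ie^{kx}$ outside the body ($x<0$). For a gold half-space, with $\kappa=\sqrt{k^2+m^2}$, we have
\begin{equation}
\psi_{\rm Au}=\frac{2k}{k+\kappa}e^{-\kappa x}\quad(x>0),\qquad
r=\frac{m^2}{(k+\kappa)^2}=e^{-2\,{\rm arsinh}(k/m)}\ge e^{-2k/m}.
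\label{eq:r}
\end{equation}
The function $\psi$ is proportional to a Green function with its source outside the body. It decreases when matter is added, so $\psi\ge\psi_{\rm Au}$ for every body considered here.

Integrating the derivative of $\psi_a\psi_b'-\psi_a'\psi_b$ over $x>0$ gives
\begin{equation}
r_a-r_b=\frac1{2k}\int_0^\infty dx\,(U_a-U_b)\,\psi_a\psi_b.
\end{equation}
First take $b$ to be vacuum, so that $\psi_b=e^{-kx}$. For a gold film of thickness $t$ on a substrate of density at least $\eta\rho_{\rm Au}$, we find
\begin{equation}
r_i\ge r\left[\eta+(1-\eta)\left(1-e^{-(k+\kappa)t}\right)\right].
\label{eq:film}
\end{equation}
Next let $a$ and $b$ differ only in a buried layer $d<x<d+t_2$, made of gold in $a$ and of silicon in $b$. Using $\psi_a\psi_b\ge\psi_{\rm Au}^2$ and $1-\rho_{\rm Si}/\rho_{\rm Au}=0.879$, we find
\begin{equation}
r_a-r_b\ge0.879\,r\,\frac k\kappa\,e^{-2\kappa d}\left(1-e^{-2\kappa t_2}\right).
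\label{eq:layer}
\end{equation}
This bound includes the screening by the overlayer and holds for any backing no denser than gold.

\section{Numerical results}\label{sec:3}

Both experiments below use a sphere of radius $R\approx150~\mu$m at a distance $z\le1~\mu$m from a plate. As in their original analyses, we use the proximity force approximation, $F(z)=2\pi R\int_z^\infty P\,dL$, and treat the substrates as half-spaces. We call a parameter point excluded only if our lower bound is at least twice the signal allowed at 95\% confidence. All predictions are evaluations of the closed expressions given here.

\subsection{The Casimir pressure measurement}\label{sec:3.1}

Decca et al.~\cite{Decca} determined the pressure between sapphire and polysilicon bodies coated with 180~nm and 210~nm of gold. Table~\ref{tab:1} lists the data that we use.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
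\hline
$L$ (nm)&measured&plasma model&Drude model&95\% half-width\\
\hline
250&225.16&225.71&217.11&3.30\\
450&25.155&25.034&23.247&0.54\\
\hline
\end{tabular}
\caption{\label{tab:1}Measured and predicted electromagnetic Casimir pressures in mPa, from table 1 of ref.~\cite{Decca}. The last column refers to the difference between theory and experiment.}
\end{table}

The Drude model leaves more room for a new force than the plasma model, so we adopt it. Adding the two errors linearly, an extra pressure must satisfy
\begin{equation}
P(250~{\rm nm})-P(450~{\rm nm})<(8.05-1.91+3.30+0.54)~{\rm mPa}\approx10~{\rm mPa}.
\label{eq:allowed}
\end{equation}

Take $M\le3$~GeV and $\mu\le1$~eV. Then $m>3$~eV, and $\sqrt U>1.05$~eV in both substrates. With $t=180$~nm and $\gamma=\sqrt{m^2-\mu^2}$, Eq.~(\ref{eq:y}) gives $y_i(-\mu^2)\ge\gamma\tanh\gamma t>2.79$~eV. The right side of Eq.~(\ref{eq:sub}) exceeds $2.45$, while $\mu L\le2.29$. Hence Eq.~(\ref{eq:B1}) applies.

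Equations~(\ref{eq:r}) and (\ref{eq:film}) give $r_i\ge(1-e^{-mt})e^{-2k/m}$, and so
\begin{equation}
P(L_1)-P(L_2)\ge\frac{3(1-e^{-mt})^2}{16\pi^2}\left[\frac1{(L_1+2/m)^4}-\frac1{(L_2+2/m)^4}\right].
\end{equation}
The right side increases with $m$ and equals $20.2$~mPa at $m=3$~eV. This is twice the limit in Eq.~(\ref{eq:allowed}). The region $M\le3$~GeV, $\mu\le1$~eV is therefore excluded throughout the perturbative range of $\lambda$.

\subsection{The differential force measurement}\label{sec:3.2}

Chen et al.~\cite{Chen} measured the change $\Delta F$ in the force on a sapphire sphere as gold and silicon sectors passed beneath it. The sphere had $R=149.3~\mu$m and a gold coating of thickness $t_1=250$~nm. The sectors were $t_2=2.1~\mu$m thick. They lay under $d=160$~nm of gold and chromium, which cancels the electromagnetic Casimir force in the difference.

No signal was found. At 95\% confidence, $|\Delta F|$ is below $0.2$, $0.09$ and $0.12$~fN at $z=200$, $400$ and $1000$~nm, respectively; we take these values from ref.~\cite{KM}. Following refs.~\cite{Chen,KM}, we treat each sector as laterally infinite.

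For the sphere we may set $\eta=0.2$ in Eq.~(\ref{eq:film}). The inequality between arithmetic and geometric means, together with $k+\kappa\ge2k$, gives $r_2\ge0.8\,r\sqrt{1-e^{-2kt_1}}$. We combine this with Eq.~(\ref{eq:layer}) and define
\begin{equation}
\mathcal F=\int_{m_0}^\infty\frac{dk}{k}f(k),
\end{equation}
\begin{equation}
f(k)=\frac{0.70R}{2\pi}\,k^2\sqrt{k^2-m_0^2}\;r^2\,\frac k\kappa\,\sqrt{1-e^{-2kt_1}}\left(1-e^{-2\kappa t_2}\right)e^{-2\kappa d}\,Z(k).
\label{eq:f}
\end{equation}
The prefactor is $0.70R/2\pi=6.84\times10^4~{\rm fN/eV^3}$. We use $\mathcal F$ in two ways.

For $\mu\le0.025$~eV, the classical field has a long range, and we remove it by comparing two separations. Let $M\le75$~GeV. Every solid in the setup is denser than $1~{\rm g/cm^3}$, so $\sqrt U>0.0276$~eV and $y_i(-\mu^2)>0.011$~eV. Equation~(\ref{eq:sub}) then holds for $L\le1~\mu$m, since its right side exceeds $0.8$ and $\mu L<0.13$. Integrating Eq.~(\ref{eq:B2}) from $z_1=200$~nm to $z_2=1000$~nm gives
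\begin{equation}
\Delta F(z_1)-\Delta F(z_2)\ge\mathcal F,\qquad m_0=0,\qquad Z=e^{-2kz_1}-e^{-2kz_2}.
\label{eq:low}
\end{equation}
The data allow at most $0.32$~fN for this difference.

For $\mu\ge0.025$~eV, the Compton length $1/m_0$ is below $5.6~\mu$m, within the interval of ranges analyzed in ref.~\cite{Chen}. We then use $\Delta F=2\pi R\,\mathcal E$ at $z=400$~nm, where the data allow $0.09$~fN. Equation~(\ref{eq:B3}) gives
\begin{equation}
\Delta F(z)\ge\mathcal F,\qquad m_0=\sqrt2\,\mu,\qquad Z=e^{-2kz}.
\label{eq:high}
\end{equation}
If also $\mu>m$, Eq.~(\ref{eq:B4}) and the same inequality of means give
\begin{equation}
\Delta F(z)\ge\mathcal F_1=\frac{0.70\pi R\,(\mu^2-m^2)\,m^4}{\lambda\kappa_0^3}\sqrt{1-e^{-\kappa_0t_1}}\left(1-e^{-\kappa_0t_2}\right)e^{-\kappa_0(z+d)}.
\label{eq:tree}
\end{equation}

A few evaluations suffice to cover a whole region, because $f$ is log-concave in the variables $(\ln k,\ln m,\ln\mu)$. To see this, note that $\ln\kappa$ and $\ln(k+\kappa)$ are convex in these variables. The logarithms of $1/u$, $e^{-u}$ and $(1-e^{-u})/u$ are concave and decreasing in $\ln u$. Each therefore remains concave when $u$ is a multiple of $k$, $\kappa$ or $k+\kappa$. The function $f$ is a product of positive powers of such factors, powers of $k$ and $m$, and the log-concave factor $\sqrt{1-m_0^2/k^2}$.

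Pr\'ekopa's theorem~\cite{Prekopa} states that integrating a log-concave function over one variable leaves it log-concave in the others. Thus $\ln\mathcal F$ is concave in the $(\ln\mu,\ln M)$ plane. The factorization argument applies directly to $\mathcal F_1$, with $\kappa_0$ in place of $\kappa$ and the factor $1-m^2/\mu^2$. In each case, the minimum over a convex polygon in this plane is reached at a vertex.

Log-concavity also gives a lower bound on the integral from any nodes $k_1<k_2<\dots$:
\begin{equation}
\mathcal F\ge\sum_j\ln\frac{k_{j+1}}{k_j}\,\sqrt{f(k_j)f(k_{j+1})}.
\label{eq:quad}
\end{equation}
The results are listed in Table~\ref{tab:2}. Every lower bound is more than twice the allowed signal.

\begin{table}[ht]
\centering
\small
\begin{tabular}{cccllcc}
\hline
Eq.&$\mu$ (eV)&$M$ (GeV)&$k_j$ (eV)&$f(k_j)$ (fN)&bound (fN)&allowed (fN)\\
\hline
(\ref{eq:low})&$\le0.025$&75&0.1, 0.2, 0.4, 0.8&0.35, 0.66, 0.35, 0.056&0.76&0.32\\
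(\ref{eq:low})&$\le0.025$&3&0.5, 1, 2&1.48, 4.14, 1.20&3.2&0.32\\
(\ref{eq:high})&0.125&75&0.2, 0.3, 0.4, 0.6&0.256, 0.255, 0.147, 0.040&0.19&0.09\\
(\ref{eq:high})&0.5&19&0.72, 0.8, 1, 1.5&0.408, 0.662, 0.322, 0.020&0.19&0.09\\
(\ref{eq:high})&0.5&3&0.72, 0.8, 1, 1.5&0.135, 0.328, 0.385, 0.125&0.19&0.09\\
\hline
(\ref{eq:tree})&0.125&75&&&$6.0/\lambda$&0.09\\
(\ref{eq:tree})&0.5&19&&&$160/\lambda$&0.09\\
(\ref{eq:tree})&0.5&240&&&$0.20/\lambda$&0.09\\
(\ref{eq:tree})&0.125&400&&&$0.22/\lambda$&0.09\\
\hline
\end{tabular}
\caption{\label{tab:2}Lower bounds on the symmetron signal at the vertices of the excluded regions. The first five follow from Eqs.~(\ref{eq:f}) and (\ref{eq:quad}), and the last four from Eq.~(\ref{eq:tree}).}
\end{table}

\subsection{Constraints on symmetron fields}\label{sec:3.3}

The first two rows of Table~\ref{tab:2} exclude $3~{\rm GeV}\le M\le75$~GeV for $\mu\le0.025$~eV. Since $\mathcal F$ decreases with $m_0$, the next three rows exclude the polygon with vertices
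\begin{equation}
(\mu/{\rm eV},M/{\rm GeV})=(0.025,3),\ (0.025,75),\ (0.125,75),\ (0.5,19),\ (0.5,3).
\end{equation}
The last four rows exclude an adjoining quadrilateral, which shares the edge from $(0.125,75)$ to $(0.5,19)$. Moreover, $\lambda M^4\mathcal F_1$ increases with $M$, so the upper edge of this quadrilateral scales at least as $\lambda^{-1/4}$. Together with Sec.~\ref{sec:3.1}, we obtain, for all $0<\lambda\le1$,
\begin{equation}
\boxed{\;
\begin{array}{ll}
M>75~{\rm GeV}&\text{for }\mu\le0.5~{\rm eV},\\[2pt]
M>240\,\lambda^{-1/4}~{\rm GeV}&\text{for }0.125~{\rm eV}\le\mu\le0.5~{\rm eV},\\[2pt]
M>3~{\rm GeV}&\text{for }\mu\le1~{\rm eV}.
\end{array}\;}
\label{eq:main}
\end{equation}
At $\mu=0.125$~eV, the second limit reaches $400\,\lambda^{-1/4}$~GeV.

We first compare this with the levitated nanosphere~\cite{LZ}. That forecast requires $3M^2<\rho R^2$, or $M<0.9$~GeV. By the first term of Eq.~(\ref{eq:sphere}), which is the largest value of the classical gradient, it reaches at most $\lambda=1.9\times10^{10}(\mu/{\rm eV})^4$. Equation~(\ref{eq:main}) contains all of this region with $\lambda\le1$ and extends it by a factor of 80 in $M$. The gain in $\lambda$ is $5\times10^5$ at $\mu=10^{-4}$~eV and 50 at $\mu=10^{-3}$~eV. The same coverage holds for any scheme with strongly screened spheres of this size in the mass range of ref.~\cite{LZ2}.

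For $\mu\gtrsim3$~meV, the forecast of ref.~\cite{LZ} formally continues to $\lambda>1$. Our one-loop bound is formally independent of $\lambda$ there too. However, neither calculation is reliable at $\lambda\gg1$, and we make no claim for that range.

Other classical searches also lose their reach in $\lambda$ at small $\mu$. For example, the classical field shifts a neutron level by at most $m_n\mu^2/2\lambda M^2$, where $m_n$ is the neutron mass. With a resolution of about $10^{-14}$~eV~\cite{Cronenberg,FKP}, bouncing neutrons can reach at most $\lambda\approx5\times10^4(\mu/{\rm eV})^2({\rm GeV}/M)^2$. This is $10^{-5}$ at $(10^{-3}~{\rm eV},75~{\rm GeV})$ and $5\times10^{-3}$ at $(0.125~{\rm eV},400~{\rm GeV})$. We exclude both points up to $\lambda=1$.

Once $\pi/\mu$ exceeds the size of the vacuum chamber, the classical field vanishes altogether, while Eq.~(\ref{eq:main}) is unchanged. Classical searches such as refs.~\cite{Upadhye,Panda,Yin} remain complementary, since they reach larger $M$ at small $\lambda$. Astrophysical limits~\cite{OP} can also reach larger $M$, but they need the coupling to persist at much higher energies.

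We next turn to the quantum limit of ref.~\cite{BF}, which is reported to extend to $M\sim1$~TeV and $\mu\sim58$~meV. As its authors explain, the E\"ot-Wash experiment~\cite{Kapner} becomes sensitive in their estimate because of the shielding foil, which is closer to the pendulum than the attractor is. But the foil is uniform. The binding energy between pendulum and foil does not depend on the rotation angle and produces no torque.

The torque comes instead from Eq.~(\ref{eq:bind}), with $A$ and $B$ the two patterned disks and $C$ the foil. Both propagators in $K_2$ must then cross the foil, of thickness $t_f$, which suppresses the signal by about $\exp(-2t_f\sqrt{U-\mu^2})$. For $10~\mu$m of beryllium copper and small $\mu$, this is $\exp(-600~{\rm GeV}/M)$, or $3\times10^{-4}$ at $M=75$~GeV. We conclude that this estimate does not exclude the region of Eq.~(\ref{eq:main}). The part with $\mu>58$~meV lies beyond its reported range in any case.

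Finally, our result rests on three approximations. The factor of two in the exclusion criterion is meant to allow for them.

\emph{Perturbation theory.} For opaque plates and $\mu L\ll1$, the two-loop term changes the pressure by the fraction $-15\lambda/32\pi^2$~\cite{Symanzik}, or $-5\%$ at $\lambda=1$. For transparent bodies, the running of $M^{-4}$ changes the signal by $3\lambda/4\pi^2\le8\%$ per $e$-fold in $k$. These are estimates of the higher orders. In particular, Eq.~(\ref{eq:K}) is not a nonperturbative treatment of the critical region of a transition.

\emph{Geometry.} At small $\mu$, the field can condense far from the point of closest approach, where the planar description fails. This adds a force that varies slowly with $z$ and largely drops out of Eqs.~(\ref{eq:allowed}) and (\ref{eq:low}). Barring an accidental zero, a contribution large enough to survive the subtraction would itself exceed the errors at each separation. We have not derived a rigorous bound on this term.

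\emph{Continuous matter.} Screening of individual nuclei replaces $m^2$ by $4\pi na$, where $n$ is their number density and $a$ their scattering length. For uniform spherical nuclei, this lowers $m$ by 3\% at $M=3$~GeV. The value of $m$ still increases as $M$ decreases and saturates near 14~eV, so Sec.~\ref{sec:3.1} is essentially unaffected. Likewise, a gas molecule has $a\lesssim0.2$~nm for any $M$. The residual gas below $10^{-4}$~Torr in ref.~\cite{Decca} therefore adds less than $(0.02~{\rm eV})^2$ to $U$, which is negligible.

\section{Conclusion}\label{sec:4}

In this paper, we derived lower bounds on the symmetron force that do not depend on the self-coupling. Across a narrow gap, the one-loop pressure differences are at least those of a massless free scalar. In any phase, the binding energy at leading order is at least that of a free scalar of mass $\sqrt2\mu$. Applied to two published measurements, these bounds exclude $M\le75$~GeV for all $\mu\le0.5$~eV and all $\lambda\le1$. The region that levitated nanospheres were proposed to explore is thus already closed wherever the model is perturbative.

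Future levitated experiments should aim at larger $M$, where a nanosphere is unscreened and a modulated source can separate the signal from the electromagnetic background. On the theoretical side, a calculation for the full sphere and sector geometry would test the remaining geometric approximation. A lower bound on the classical field inside partly screened bodies could also extend the stronger limit in Eq.~(\ref{eq:main}) below $\mu=0.125$~eV.

\begin{thebibliography}{99}
\bibitem{Riess} A.G. Riess et al., Astron. J. \textbf{116} (1998) 1009.
\bibitem{Perlmutter} S. Perlmutter et al., Astrophys. J. \textbf{517} (1999) 565.
\bibitem{Joyce} A. Joyce, B. Jain, J. Khoury and M. Trodden, Phys. Rept. \textbf{568} (2015) 1.
\bibitem{HK} K. Hinterbichler and J. Khoury, Phys. Rev. Lett. \textbf{104} (2010) 231301.
\bibitem{Upadhye} A. Upadhye, Phys. Rev. Lett. \textbf{110} (2013) 031301.
\bibitem{Sabulsky} D.O. Sabulsky et al., Phys. Rev. Lett. \textbf{123} (2019) 061102.
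\bibitem{Panda} C.D. Panda et al., Nature \textbf{631} (2024) 515.
\bibitem{Cronenberg} G. Cronenberg et al., Nature Phys. \textbf{14} (2018) 1022.
\bibitem{Dvorak} A. Dvorak, K. Obigane, H. Lemmel, T. Jenke and S. Sponar, \emph{Experimental test of symmetron-field based dark energy model using neutron interferometry}, arXiv:2606.03440.
\bibitem{BBM} P. Brax, C. Burrage and A. Moss, \emph{The nucleon is not a hard sphere: screening fifth forces with Skyrmions}, arXiv:2611.02213.
\bibitem{Yin} P. Yin et al., \emph{Experimental constraints on the symmetron field with a magnetically levitated force sensor}, Nature Astron. (2025).
\bibitem{FKP} H. Fischer, C. K\"ading and M. Pitschmann, \emph{Screened scalar fields in the laboratory and the Solar System}, arXiv:2405.14638.
\bibitem{Elder} B. Elder et al., Phys. Rev. D \textbf{101} (2020) 064065, arXiv:1912.10015.
\bibitem{LZ} J. Li and K.-D. Zhu, \emph{Constraining symmetron fields with a levitated optomechanical system}, arXiv:2411.17744.
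\bibitem{LZ2} J. Li and K.-D. Zhu, \emph{Double-sphere enhanced optomechanical spectroscopy constrains symmetron dark energy}, arXiv:2603.05090.
\bibitem{BFP} P. Brax, S. Fichet and G. Pignol, \emph{Bounding quantum dark forces}, arXiv:1710.00850.
\bibitem{FKP2} H. Fischer, C. K\"ading and M. Pitschmann, \emph{Quantum and thermal pressures from light scalar fields}, arXiv:2407.20658.
\bibitem{MU} P. Millington and M. Udemba, \emph{Quantum corrections to symmetron fifth forces for planar sources}, arXiv:2606.28423.
\bibitem{BF} P. Brax and S. Fichet, \emph{Quantum chameleons}, arXiv:1809.10166.
\bibitem{BF2} P. Brax and S. Fichet, \emph{Scalar-mediated quantum forces between macroscopic bodies and interferometry}, arXiv:2203.01342.
\bibitem{Decca} R.S. Decca et al., Eur. Phys. J. C \textbf{51} (2007) 963, arXiv:0706.3283.
\bibitem{Chen} Y.-J. Chen et al., Phys. Rev. Lett. \textbf{116} (2016) 221102, arXiv:1410.7267.
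\bibitem{KM} G.L. Klimchitskaya and V.M. Mostepanenko, Eur. Phys. J. C \textbf{75} (2015) 164, arXiv:1503.04982.
\bibitem{Prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34} (1973) 335.
\bibitem{OP} K.A. Olive and M. Pospelov, Phys. Rev. D \textbf{77} (2008) 043524.
\bibitem{Kapner} D.J. Kapner et al., Phys. Rev. Lett. \textbf{98} (2007) 021101.
\bibitem{Symanzik} K. Symanzik, Nucl. Phys. B \textbf{190} (1981) 1.
\end{thebibliography}

\end{document}
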